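\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{teo}[prop]{Theorem}
\newtheorem*{teo*}{Theorem}
\newtheorem*{mainteo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{obs}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hX}{\widehat X}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}

\title{Identifiability and singular locus\\ of secant varieties to smooth projective varieties}
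\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The secant variety of lines to a Grassmannian is, apart from a few cases, singular exactly where identifiability fails. We show that this phenomenon needs no group action and is governed by the canonical class. It holds, with identifiability understood scheme-theoretically, for every smooth generically identifiable $n$-fold $X$ with proper secant variety and with $K_X+\frac{n-1}{2}H$ nef. The same is true of the $r$-th secant variety of an $(r-1)$-very ample embedding when $n\le3$ or $r\le5$. For arbitrary $n$, $r$ and embedding, we characterize the smooth points of rank $r$ when $K_X+\frac{n-1}{r}H$ is nef. Examples show that the first coefficient cannot be raised to $\frac n2$, nor the second to $\frac{2n}{r}+2$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X\subset\PP(V)$ be a smooth irreducible non-degenerate complex projective variety of dimension $n\geq1$, with hyperplane class $H$, and let $r\ge2$. The \emph{$r$-th secant variety} $\sigma_r(X)$ is the closure of the set of sums of $r$ points of $X$. Two basic questions about a point of $\sigma_r(X)$ are whether it is \emph{smooth} and whether it is \emph{identifiable}, that is, has only one decomposition. Several criteria for identifiability take smoothness as an input, and their use is limited by how little is known about $\Sing(\sigma_r(X))$ (see the discussion in \cite{BBS}).

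The singular locus has been determined in two kinds of situations. In the first, $X$ is homogeneous. Veronese varieties are treated for small $r$ in \cite{Kan,Han,FH}, and Segre varieties for $r=2$ in \cite{MOZ}. After partial results in \cite{MM}, Galgano and Staffolani \cite{GS} proved that $\sigma_2(\Gr(k,N))$, for $3\le k\le N/2$ and $N\ge7$, is singular exactly along the closure of the orbit of points lying on several secant lines. Galgano extended this to spinor and cominuscule varieties \cite{Gal1,Gal2}. These proofs rely on a classification of orbits. In the second situation $X$ is arbitrary but the embedding is $(2r-1)$-very ample \cite{Ber,Ver,CLPS}. Choi, Lacini, Park and Sheridan \cite{CLPS} show that then $\Sing(\sigma_r(X))=\sigma_{r-1}(X)$ if and only if $n\le3$ or $r\le5$. Their hypothesis makes all points of rank $r$ identifiable, so it excludes the singularities found in \cite{GS}.

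In this paper we compare smoothness and identifiability on arbitrary smooth varieties, in embeddings for which identifiability does fail somewhere. The terms in the following statement are defined in Section \ref{sec:prel}, and the two parts are Theorems \ref{thm:all} and \ref{thm:rank}.

\begin{mainteo}
Let $X\subset\PP(V)$ be a smooth generically $r$-identifiable variety of dimension $n$.
\begin{enumerate}
\item[(i)] Assume that $K_X+\frac{n-1}{2}H$ is nef and that $\sigma_r(X)\neq\PP(V)$. If $r\ge3$, assume also that the embedding is $(r-1)$-very ample and that $n\le3$ or $r\le5$. Then a point of $\sigma_r(X)$ is smooth if and only if its decomposition scheme is a single reduced point.
\item[(ii)] Assume only that $K_X+\frac{n-1}{r}H$ is nef. Then a sum $x_1+\dots+x_r$ is a smooth point of $\sigma_r(X)$ if and only if the tangent spaces to $X$ at $x_1,\dots,x_r$ are independent and the decomposition is stably unique.
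\end{enumerate}
\end{mainteo}

The substance of both parts is that \emph{smooth points are identifiable}. For $r=2$, part (i) puts no condition on the positivity of the embedding. For larger $r$ it covers the whole range of $(n,r)$ singled out in \cite{CLPS} with half as much very ampleness, and the nefness hypothesis is automatic for surfaces with $r\ge7$ and threefolds with $r\ge5$. Part (ii) applies in every rank to every generically identifiable embedding of a variety with nef canonical class, such as an abelian or Calabi--Yau variety. It also shows that every configuration in the Terracini locus of \cite{BC} spans a linear space of singular points.

Some hypothesis on $K_X$ is necessary, since smooth unidentifiable points exist (Propositions \ref{prop:toy} and \ref{prop:sharp}). For secant varieties of lines and cyclic Picard group we can say where they come from (Theorem \ref{thm:pic}).

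\begin{teo*}
Let $X$ be smooth and generically $2$-identifiable, with $n\geq 2$, $\Pic X=\Z H$, $K_X=-\iota H$ and $\sigma_2(X)\neq\PP(V)$. Then the conclusion of \emph{(i)} holds, unless $\iota\ge n/2$ and the length-two subschemes of the $(2\iota-n+1)$-dimensional quadrics in $X$ fill a divisor of $\Hilb^2(X)$.
\end{teo*}

The main idea is that a birational morphism to a smooth variety increases the canonical class wherever it is not an isomorphism. For (i) we compute the canonical class of the secant bundle of \cite{Ber}, away from the previous secant variety. Related computations of divisor classes appear in \cite{CLPS}. For (ii) no smooth compact space of decompositions is at hand, because summands can diverge in many ways. We use instead an inequality valid along every divisor of $\sigma_r(X)$ (Proposition \ref{prop:key}), which lets pluricanonical forms descend to the secant variety. The use of the canonical class against uniqueness of decompositions goes back at least to Mella's work on Waring's problem \cite{Mel}.

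We do not determine the singular locus in all cases. Part (ii) says nothing about points of rank greater than $r$, and for the Grassmannian $\Gr(k,N)$ its hypothesis holds only when $r\le(k(N-k)-1)/N$.

\medskip
Section \ref{sec:prel} fixes the terminology, and Section \ref{sec:toy} presents a small example in which smoothness and identifiability differ. Section \ref{sec:bundle} is about the canonical class of the secant bundle, and Section \ref{sec:div} about divergent decompositions. The theorems above are proved in Section \ref{sec:sing}.

\section{Preliminaries}\label{sec:prel}

We write $\hX\subset V\setminus\{0\}$ for the punctured affine cone over $X$, and $\hs_r\subset V$ for the affine cone over $\sigma_r(X)$. A nonzero vector is a smooth point of $\hs_r$ exactly when its class is a smooth point of $\sigma_r(X)$, so we mostly work with cones. The span $\langle Z\rangle$ of a subscheme $Z\subset X$ is regarded as a subspace of $V$.

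\paragraph{Identifiability.}
Consider the sum map
\[ s:\hX^r\longrightarrow\hs_r\ ,\qquad (x_1,\dots,x_r)\longmapsto x_1+\dots+x_r\ . \]
The image of its differential is $\sum_jT_{x_j}\hX$. We call $X$ \emph{generically $r$-identifiable} if $s$ induces a birational map $\hX^r/\mathfrak S_r\to\hs_r$. In this case
\begin{equation}\label{eq:codim}
\dim\hs_r=r(n+1)\ ,\qquad \dim\hs_{r-1}\le\dim\hs_r-2\ .
\end{equation}
The \emph{Terracini locus} consists of the sets of $r$ distinct points of $X$ whose tangent spaces are dependent. We use the classical fact that $\sigma_{r-1}(X)\subset\Sing(\sigma_r(X))$ whenever $\sigma_r(X)\ne\PP(V)$.

\begin{Def}
A decomposition $z=s(x)$ is \emph{stably unique} if every sequence $x^{(k)}\in\hX^r$ with $s(x^{(k)})\to z$ converges to $x$ in $\hX^r/\mathfrak S_r$. In particular, $x$ is then the only decomposition of $z$ up to order.
\end{Def}

\paragraph{Decomposition schemes.}
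The embedding is \emph{$(r-1)$-very ample} if $\dim\langle Z\rangle=r$ for all $Z\in\Hilb^r(X)$. This always holds for $r=2$. Under this condition the \emph{secant bundle}
\[ \cA:=\{(Z,z)\in\Hilb^r(X)\times V\mid z\in\langle Z\rangle\} \]
is a vector bundle over $\Hilb^r(X)$, and the second projection $\alpha:\cA\to V$ is projective.

\begin{Def}
The \emph{decomposition scheme} $\Dec(z)\subset\Hilb^r(X)$ of $z\in V$ is the scheme-theoretic fibre $\alpha^{-1}(z)$.
\end{Def}

\noindent For $r=2$ it records both the secant and the tangent lines through $z$. It therefore combines the identifiability and the tangential-identifiability of \cite{GS}.

\paragraph{Gorenstein schemes.}
A finite Gorenstein subscheme of $X$ of embedding dimension at most $3$ at each point is smoothable, and is a smooth point of the Hilbert scheme \cite[\S2]{CN}. A local Artinian Gorenstein algebra of embedding dimension $e\ge2$ has length at least $e+2$. Hence, if $n\le3$ or $\ell\le5$, the open set $\cH_\ell\subset\Hilb^\ell(X)$ of Gorenstein schemes is smooth and irreducible.

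\paragraph{Birational morphisms.}
We need the following standard consequence of the negativity lemma.

\begin{lemma}\label{lem:neg}
Let $f:Y\to U$ be a projective birational morphism of smooth varieties which is not an isomorphism. Then there are a curve $C$ contracted by $f$ and an exceptional prime divisor $D$ such that $K_Y\cdot C<0$ and $D\cdot C<0$.
\end{lemma}
\begin{proof}
The ramification divisor $R\sim K_Y-f^*K_U$ is effective and exceptional. It is nonzero, since a proper birational \'etale morphism is an isomorphism. By \cite[Lemma 3.39]{KM}, a nonzero effective exceptional divisor is not $f$-nef. So $R\cdot C<0$ for some contracted curve $C$, and we take for $D$ a component of $R$ which is negative on $C$.
\end{proof}

\section{The exceptional toy-case $\PP^1\times\PP^{n-1}\subset\PP(\C^2\otimes S^2\C^n)$}\label{sec:toy}

Let $n\ge4$, and embed $X=\PP^1\times\PP^{n-1}$ by $\cO(1,2)$. Then $K_X+tH$ is nef exactly when $t\ge n/2$, so $X$ narrowly misses the hypothesis of part (i) of the Main Theorem.

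\begin{prop}\label{prop:toy}
The variety $X$ is generically $2$-identifiable and $\sigma_2(X)\neq\PP(V)$, but $\sigma_2(X)$ has smooth points with infinitely many decompositions.
\end{prop}
\begin{proof}
A general pencil of binary quadrics can be diagonalized in exactly one way. Hence $X$ is generically $2$-identifiable, and $\hs_2$ is the union of the spaces $\C^2\otimes S^2W$ over $W\in\Gr(2,n)$. Consider the open subset of $\hs_2$ where the flattening $(\C^2\otimes\C^n)^\vee\to\C^n$ has rank two. There $W$ is recovered as the image of the flattening. So this subset is isomorphic to an open subset of a vector bundle over $\Gr(2,n)$, and is smooth. It contains $e\otimes(x^2+y^2)$ for $e\ne0$ and independent $x,y$, and this tensor has a one-parameter family of decompositions.
\end{proof}

These decompositions are cut on a conic $C\subset X$ by a pencil of lines, and $(K_X+\frac{n-1}{2}H)\cdot C=-1$. The next section shows that this number is the canonical degree of the pencil, viewed as a curve in the secant bundle.

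\section{The canonical class of the secant bundle}\label{sec:bundle}

In this section the embedding is $(r-1)$-very ample, and $n\le3$ or $r\le5$.

\subsection{Divisor classes on the Gorenstein locus}

\begin{lemma}\label{lem:codim2}
The schemes supported on at most $r-2$ points form a subset of codimension at least $2$ in $\cH_r$.
\end{lemma}
\begin{proof}
Near a scheme whose connected components have lengths $\ell_1,\ell_2,\dots$, the space $\cH_r$ is analytically a product of open subsets of the $\cH_{\ell_i}$. Let $P_\ell\subset\cH_\ell$ be the locus of schemes supported at one point. Since $P_2$ has codimension one, it suffices to show that $P_\ell$ has codimension at least $2$ for $3\le\ell\le r$.

Suppose that $P_\ell$ has a component $T$ of codimension one. Then $T$ is a component of the locus of non-reduced schemes. So, for general $Z\in T$, every non-reduced small deformation of $Z$ lies in $T$. Let $p$ be the support of $Z$.

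Assume first that $Z$ is not a complete intersection. By openness, no member of $T$ is one. Then $Z$ has embedding dimension $3$. By \cite{BE} it is defined, in a smooth threefold germ, by the submaximal Pfaffians of a skew-symmetric matrix $M$ of odd size at least $5$ with $M(p)=0$, and deformations of $M$ give flat deformations of $Z$. Pick a tangent vector $v\neq0$ to the threefold at $p$. Pick a $3$-dimensional subspace $W$ which is isotropic for the skew form $\partial_vM(p)$, and a constant skew-symmetric matrix $J$ with kernel $W$. For $\varepsilon\ne0$, the Pfaffian ideal of $M+\varepsilon J$ is generated at $p$ by the three entries of a Schur complement. These agree with the entries of $M|_W$ modulo $\mathfrak m_p^2$, so they vanish on $v$. The deformed scheme is thus a non-reduced complete intersection at $p$. It lies in $T$ for small $\varepsilon$, which is a contradiction.

So $Z$ is a complete intersection, with ideal $(f_1,\dots,f_n)$. Let $(g_1,\dots,g_n)$ be the ideal of a subscheme of $Z$ of length two, and write $f=Ag$ for a matrix $A$. For small $\varepsilon\neq0$, the equations $f+\varepsilon g=(A+\varepsilon I)g$ define a deformation of $Z$ with a connected component of length two at $p$. It is non-reduced, and it is not in $T$ because $\ell\ge3$. This is again a contradiction.
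\end{proof}

For a line bundle $L$ on $X$, let $L^{[r]}$ be the vector bundle on $\cH_r$ with fibre $H^0(Z,L|_Z)$ at $Z$. The line bundle $L^{\boxtimes r}$ descends to $X^r/\mathfrak S_r$, and we let $L_{(r)}$ be its pull-back to $\cH_r$. The map $L\mapsto L_{(r)}$ is additive. If $L$ is nef, then $L_{(r)}$ has non-negative degree on every complete curve. Set $\delta:=-\det\cO_X^{[r]}$.

\begin{lemma}\label{lem:classes}
In $\Pic(\cH_r)\otimes\mathbb Q$ one has
\[ \det H^{[r]}=H_{(r)}-\delta\ ,\qquad K_{\cH_r}=(K_X)_{(r)}+(n-2)\delta\ . \]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:codim2} we may restrict to the schemes supported on at least $r-1$ points. This open set is the quotient by $\mathfrak S_r$ of the blow-up, along the diagonals, of the corresponding open subset of $X^r$. Let $E$ be the exceptional divisor and $q$ the quotient map, which is simply ramified along $E$. Evaluation at the $r$ points embeds $q^*L^{[r]}$ in $\bigoplus_j\mathrm{pr}_j^*L$, with cokernel a line bundle on $E$. Hence $q^*\det L^{[r]}=L^{\boxtimes r}-E$, and in particular $q^*\delta=E$. Moreover $q^*K_{\cH_r}+E=K_X^{\boxtimes r}+(n-1)E$. Both formulas follow, since $q^*$ is injective on rational divisor classes.
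\end{proof}

\subsection{The open secant bundle}

The secant bundle is the total space of $(H^{[r]})^\vee$. So a point $(Z,z)\in\cA$ defines a pairing
\begin{equation}\label{eq:pairing}
H^0(\cO_Z)\times H^0(\cO_Z(H))\longrightarrow\C\ ,\qquad (f,h)\longmapsto z(fh)\ .
\end{equation}
Its left kernel is the ideal of the smallest subscheme $Z'\subset Z$ with $z\in\langle Z'\rangle$. The induced pairing on $Z'$ is perfect, so $Z'$ is Gorenstein (cf.\ \cite{BB}). Let $\cA^\circ\subset\cA$ be the open set where \eqref{eq:pairing} is perfect. It lies over $\cH_r$, hence it is smooth and irreducible, and it is birational to $\hX^r/\mathfrak S_r$ over $V$.

\begin{lemma}\label{lem:open}
If $z\notin\hs_{r-1}$, then $\alpha^{-1}(z)\subset\cA^\circ$.
\end{lemma}
\begin{proof}
Let $z\in\langle Z\rangle$, and suppose that $Z'\ne Z$. The scheme $Z'$ is Gorenstein, hence smoothable, of length less than $r$. By very ampleness its span is the limit of the spans of a smoothing. Thus $z\in\hs_{r-1}$.
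\end{proof}

\begin{prop}\label{prop:canonical}
In $\Pic(\cA^\circ)\otimes\mathbb Q$, omitting pull-backs from $\cH_r$, one has
\[ H_{(r)}=2\delta\ ,\qquad K_{\cA^\circ}=\Big(K_X+\frac{n-1}{2}H\Big)_{(r)}\ . \]
\end{prop}
\begin{proof}
On $\cA^\circ$ the pairing \eqref{eq:pairing} gives an isomorphism $\cO_X^{[r]}\simeq(H^{[r]})^\vee$. Taking determinants, we get $-\delta=\delta-H_{(r)}$, which is the first formula. The canonical class of the total space of $(H^{[r]})^\vee$ is
\[ K_{\cH_r}+\det H^{[r]}=(K_X)_{(r)}+H_{(r)}+(n-3)\delta\ , \]
and the second formula follows by substitution.
\end{proof}

\section{Divergent decompositions along a divisor of $\sigma_r(X)$}\label{sec:div}

In this section $n$, $r$ and the embedding are arbitrary, and $X$ is generically $r$-identifiable. Thus $\C(\hs_r)\subset\C(\hX^r)$ is a Galois extension with group $\mathfrak S_r$.

\paragraph{Valuations and forms.}
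Let $U$ be the smooth locus of $\hs_r$ and let $E\subset U$ be a prime divisor. Choose a prime divisor $\widetilde E$ above $E$ on the normalization of $U$ in $\C(\hX^r)$, with ramification index $e$. The valuation $w:=\frac1e\ord_{\widetilde E}$ extends $\ord_E$. For a nonzero rational $\ell$-canonical form $\Omega$ on $\hX^r$, set
\[ a(\Omega):=\frac{\ord_{\widetilde E}\Omega+\ell}{e}\ . \]
This quantity is additive under tensor products, and $a(g\Omega)=w(g)+a(\Omega)$. By the ramification formula,
\begin{equation}\label{eq:hurwitz}
a(s^*\Omega_0)=\ord_E\Omega_0+\ell
\end{equation}
for every rational $\ell$-canonical form $\Omega_0\neq0$ on $U$. A wedge product of logarithmic differentials has at most a simple pole along $\widetilde E$. Therefore a nonzero top form of the following shape satisfies
\begin{equation}\label{eq:log}
a\big(dg_1\wedge\dots\wedge dg_k\wedge\dlog g_{k+1}\wedge\dots\wedge\dlog g_{r(n+1)}\big)\ \ge\ w(g_1)+\dots+w(g_k)\ .
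\end{equation}

\paragraph{Coordinates.}
Choose a closed point $(p_1,\dots,p_r)$ in the centre of $w$ on $X^r$. Choose $\xi^0,\dots,\xi^n\in V^\vee$ such that, for every $j$, the form $\xi^0$ does not vanish at $p_j$ and the functions $u^i:=\xi^i/\xi^0$, $1\le i\le n$, are \'etale coordinates on $X$ at $p_j$. On $\hX^r$ put
\[ \lambda_j:=\xi^0(x_j)\ ,\qquad u^i_j:=u^i(x_j)\ ,\qquad \eta:=\bigwedge_{j=1}^r\big(\dlog\lambda_j\wedge du_j^1\wedge\dots\wedge du_j^n\big)\ . \]
All coordinates of the vector $x_j/\lambda_j$ have non-negative valuation, and in particular $w(u^i_j)\ge0$. So $m_j:=-w(\lambda_j)$ is the order of the pole of the $j$-th summand along $E$. Set
\[ m_E:=\max_jm_j=-\min\{w(\xi(x_j))\mid 1\le j\le r,\ \xi\in V^\vee\}\ . \]
This number does not depend on the choices. It is positive for only finitely many $E$, since the coordinates of the $x_j$ have finitely many polar divisors on the normalization.

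\begin{prop}\label{prop:key}
For every prime divisor $E\subset U$ one has $m_E\ge0$ and
\[ a(\eta)\ \ge\ 1+(n-1)\,m_E\ . \]
\end{prop}
\begin{proof}
Write $m=m_E$. The inertia group of $\widetilde E$ is cyclic of order $e$. Let $\pi\in\mathfrak S_r$ be a generator. It acts trivially on the residue field of $w$.

\smallskip
\emph{Case 1: $m\le0$.} Each $x_j$ has a reduction $\bar x_j$ over the residue field, lying on the closed cone over $X$, and $\sum_j\bar x_j$ is the generic point of $E$. By \eqref{eq:codim} we have $E\not\subset\hs_{r-1}$, so the $\bar x_j$ are nonzero and pairwise distinct. Hence all $m_j$ vanish and $\pi$ is the identity, so that $e=1$. The form $\eta$ is then regular along $\widetilde E$, and $a(\eta)\ge1$.

\smallskip
\emph{Case 2: $m\ge\frac12$.} We use that the poles of the summands cancel. Say $m=m_1$, and put $\mu_j:=\lambda_j/\lambda_1$, so that $w(\mu_j)\ge0$. Let $f^i:=\xi^i(x_1+\dots+x_r)/\lambda_1$, that is,
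\[ f^0=1+\sum_{j\ge2}\mu_j\ ,\qquad f^i=u_1^i+\sum_{j\ge2}\mu_ju_j^i\quad(1\le i\le n)\ . \]
The numerators are regular on $\hs_r$, so $w(f^i)\ge m$ for $0\le i\le n$. Since $w(f^0)>0$, some $\mu_j$ with $j\ge2$ has valuation zero, say $\mu_2$. Replacing $\mu_2,u_1^1,\dots,u_1^n$ by $f^0,\dots,f^n$ is a triangular change of variables, and it gives
\[ \mu_2\,\eta=\pm\, df^0\wedge\dots\wedge df^n\wedge\bigwedge_{j\ge2,\ i\geq1}du^i_j\wedge\dlog\lambda_1\wedge\bigwedge_{j\ge3}\dlog\mu_j\ . \]
By \eqref{eq:log}, we get $a(\eta)\ge(n+1)m\ge1+(n-1)m$.

\smallskip
\emph{Case 3: $0<m<\frac12$.} We use that the summands are permuted around $E$, as in the Reid--Tai computation for quotient singularities. Since $m\in\frac1e\Z$, we have $e\ge3$. So $\pi$ has a cycle of length $c\ge3$, say $(1\,2\,\cdots\,c)$. Let $\zeta$ be a primitive $c$-th root of unity, and put
\[ g^i_b:=\sum_{j=1}^c\zeta^{bj}u_j^i\ ,\qquad 0\le b\le c-1,\quad 1\le i\le n\ . \]
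For fixed $i$, these are nonzero eigenvectors of $\pi$ whose eigenvalues run through the $c$-th roots of unity. To first order, $\pi$ multiplies a uniformizer of $w$ by a primitive $e$-th root of unity $\epsilon$. So an eigenvector $g$ has eigenvalue $\epsilon^{\,e\,w(g)}$. It follows that the numbers $w(g^i_b)$ run through $0,\frac1c,\dots,\frac{c-1}{c}$ modulo $\Z$. They are non-negative, hence
\[ \sum_bw(g_b^i)\ \ge\ \frac{c-1}{2}\ \ge\ 1\ . \]
Replacing $u_1^i,\dots,u_c^i$ by $g^i_0,\dots,g^i_{c-1}$ multiplies $\eta$ by a nonzero constant. By \eqref{eq:log}, we get $a(\eta)\ge n\ge1+(n-1)m$.
\end{proof}

\paragraph{Descent of pluricanonical forms.}
Let $\ell>0$ be even, let $k\ge0$, and let $0\ne\theta\in H^0(X,\ell K_X+kH)$. Locally $\theta=g\cdot(du^1\wedge\dots\wedge du^n)^{\ell}(\xi^0)^k$ with $g$ regular. The expressions
\[ \widehat\theta:=g\cdot(\xi^0)^k\,(\dlog\xi^0\wedge du^1\wedge\dots\wedge du^n)^\ell \]
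glue to a regular $\ell$-canonical form on $\hX$, which vanishes only above the zeros of $\theta$. As $\ell$ is even, the form $\widehat\theta^{\,\boxtimes r}$ on $\hX^r$ is $\mathfrak S_r$-invariant. Hence it equals $s^*\Omega_\theta$ for a rational $\ell$-canonical form $\Omega_\theta$ on $U$.

\begin{cor}\label{cor:poles}
For every prime divisor $E\subset U$ one has $\ord_E\Omega_\theta\ge\big(\ell(n-1)-kr\big)\,m_E$.
\end{cor}
\begin{proof}
We have $s^*\Omega_\theta=\prod_jg(x_j)\lambda_j^k\cdot\eta^\ell$, with $w(g(x_j))\ge0$. By \eqref{eq:hurwitz} and Proposition \ref{prop:key},
\[ \ord_E\Omega_\theta+\ell\ \ge\ \ell\,a(\eta)-k\sum_jm_j\ \ge\ \ell+\ell(n-1)m_E-kr\,m_E\ .\qedhere \]
\end{proof}

\section{The singular locus of $\sigma_r(X)$}\label{sec:sing}

\subsection{Arbitrary points}

\begin{teo}\label{thm:all}
Let $X\subset\PP(V)$ be smooth, $(r-1)$-very ample and generically $r$-identifiable, with $\sigma_r(X)\ne\PP(V)$. Assume that $n\le3$ or $r\le5$, and that $K_X+\frac{n-1}{2}H$ is nef. Then
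\[ \Sing(\sigma_r(X))=\big\{[z]\in\sigma_r(X)\ \big|\ \Dec(z)\text{ is not a single reduced point}\big\}\ . \]
\end{teo}
\begin{proof}
The smooth locus $U$ of $\hs_r$ is disjoint from $\hs_{r-1}$. By Lemma \ref{lem:open}, $\alpha^{-1}(U)$ is an open subset of $\cA^\circ$. So $\alpha^{-1}(U)\to U$ is a projective birational morphism of smooth varieties. By Proposition \ref{prop:canonical}, the canonical class of the source is non-negative on all complete curves. By Lemma \ref{lem:neg} the morphism is an isomorphism. Thus $\Dec(z)$ is a reduced point for all $z\in U$.

Conversely, suppose that $\Dec(z)$ is a reduced point. A point of $\hs_{r-1}$ lies in the span of a scheme of length $r-1$, and so has an infinite decomposition scheme. Hence $z\notin\hs_{r-1}$. Being proper, $\alpha$ is a closed immersion over a neighbourhood of $z$. It identifies an open subset of the smooth variety $\cA^\circ$ with a neighbourhood of $z$ in $\hs_r$.
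\end{proof}

\begin{cor}
The nefness hypothesis in Theorem \ref{thm:all} can be omitted if $(r-1)(n-1)\ge2(n+1)$. This covers surfaces with $r\ge7$, threefolds with $r\ge5$, fourfolds with $r=5$, and all $n\ge5$ with $r=4,5$.
\end{cor}
\begin{proof}
Suppose that $K_X+\frac{n-1}{2}H$ is not nef. By the cone theorem \cite[Theorem 1.24]{KM}, there is a rational curve $C$ with $\frac{n-1}{2}\deg C<-K_X\cdot C\le n+1$. By very ampleness $C$ spans at least a $\PP^{r-1}$, so $\deg C\ge r-1$. This contradicts the assumed inequality.
\end{proof}

\subsection{Points of rank $r$}

\begin{teo}\label{thm:rank}
Let $X\subset\PP(V)$ be smooth and generically $r$-identifiable, and assume that $K_X+\frac{n-1}{r}H$ is nef. Let $x=(x_1,\dots,x_r)\in\hX^r$ and $z=s(x)$. Then $z$ is a smooth point of $\hs_r$ if and only if the spaces $T_{x_j}\hX$ are independent and the decomposition $x$ is stably unique. In this case $T_z\hs_r=\bigoplus_jT_{x_j}\hX$.
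\end{teo}
\begin{proof}
Let $z$ be smooth. Choose a smooth affine neighbourhood $U'$ of $z$. Only finitely many prime divisors have $m_E>0$, so there is a regular function $\varphi\ne0$ on $U'$ with $\ord_E\varphi\ge r\,m_E$ for all prime divisors $E\subset U'$.

Suppose that the tangent spaces are dependent. The map $s^{-1}(U')\to U'$ is a dominant morphism between smooth varieties of the same dimension, and its Jacobian vanishes at $x$. So the Jacobian vanishes along a prime divisor $D$ through $x$.

Fix an integer $b\ge1$, and put $t=\frac{n-1}{r}+\frac1b$. The class $K_X+tH$ is ample. So there are an even multiple $\ell$ of $rb$ and a section $\theta\in H^0(X,\ell K_X+\ell tH)$ which vanishes at none of the points $[x_j]$. By Corollary \ref{cor:poles},
\[ \ord_E\Omega_\theta\ \ge\ -\frac{\ell}{b}\,r\,m_E\qquad\text{for all }E\ . \]
Hence $\varphi^{\ell/b}\,\Omega_\theta$ is a regular $\ell$-canonical form on $U'$. Its pull-back $(\varphi\circ s)^{\ell/b}\,\widehat\theta^{\,\boxtimes r}$ is divisible by the $\ell$-th power of the Jacobian, so it vanishes to order at least $\ell$ along $D$. Since $\widehat\theta^{\,\boxtimes r}$ does not vanish at $x$, we obtain
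\[ \ord_D(\varphi\circ s)\ \ge\ b\ . \]
But $\varphi$ and $D$ do not depend on $b$, and $\varphi\circ s\neq0$. This is a contradiction for large $b$.

So the tangent spaces are independent, and $s$ is \'etale at $x$. In particular the $x_j$ are distinct, and the birational morphism $\bar s:\hX^r/\mathfrak S_r\to\hs_r$ is \'etale at the class of $x$. It is therefore an open immersion near that class, with a regular inverse $\psi$ on a neighbourhood $U''$ of $z$. The morphism $\psi\circ\bar s$ is the identity on a dense open subset of $\bar s^{-1}(U'')$, hence on all of it. So $\bar s^{-1}(U'')\to U''$ is an isomorphism, and $x$ is stably unique.

Conversely, assume the two conditions. Then $s$ embeds a small analytic neighbourhood of $x$ as a submanifold $M\subset V$, which is contained in $\hs_r$. Let $B$ be a smaller compact neighbourhood of $x$. By stable uniqueness, all points of $s(\hX^r)$ close enough to $z$ lie in $s(B)$. As $s(\hX^r)$ is dense in $\hs_r$ for the Euclidean topology and $s(B)$ is closed, $\hs_r$ coincides with $M$ near $z$.
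\end{proof}

\begin{cor}
Under the hypotheses of Theorem \ref{thm:rank}, the span of every configuration in the Terracini locus is contained in $\Sing(\sigma_r(X))$.
\end{cor}
\begin{proof}
The theorem applies to all linear combinations with nonzero coefficients, and the singular locus is closed.
\end{proof}

The dependence on $r$ in Theorem \ref{thm:rank} cannot be avoided.

\begin{prop}\label{prop:sharp}
Let $r\geq3$ and $c:=\lceil2n/r\rceil\le n-2$. There is a smooth generically $r$-identifiable $n$-fold $X$, with $K_X+(c+1)H$ nef, such that $\sigma_r(X)$ has smooth points of rank $r$ with infinitely many decompositions.
\end{prop}
\begin{proof}
Let $Y=\PP^{n-c}$ and $S=H^0(\cO_Y(d))$, with $d\ge\max(2r,n)$. Let $X=Y\times\PP^c$, with coordinates $t_0,\dots,t_c$ on the second factor, and let $H=\cO(d,1)$. Then $K_X+(c+1)H$ is nef.

Take a general subspace $W\subset S\otimes\langle t_1,\dots,t_c\rangle$ of dimension $rc$. Since $rc\ge2n$, it embeds the $(n-1)$-dimensional divisor $\{t_0=0\}$. In particular, the fibre of this divisor over $y\in Y$ spans a $c$-dimensional subspace $A_y\subset W^\vee$. It follows that $t_0S\oplus W$ embeds $X$ in $\PP(S^\vee\oplus W^\vee)$. The points of $\hX$ with $t_0\ne0$ are the pairs $(v,a)$, where $v\neq0$ lies above a point $y$ of the Veronese variety $Y\subset\PP(S^\vee)$ and $a\in A_y$.

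For general $y_1,\dots,y_r$ we have $\bigoplus_jA_{y_j}=W^\vee$, because $W$ is general. The Veronese embedding of $Y$ is $(2r-1)$-very ample, so sums of $r$ distinct points of $Y$ are identifiable, and are smooth points of $\sigma_r(Y)$ \cite[Embedding Theorem]{CLPS}. Hence $X$ is generically $r$-identifiable and $\hs_r(X)=\hs_r(Y)\times W^\vee$.

The determinant of $\bigoplus_jA_{y_j}\to W^\vee$ is a section of the ample bundle $\cO_Y(cd)^{\boxtimes r}$. The diagonals of $Y^r$ have codimension at least $2$, so this section vanishes at some distinct $y_1,\dots,y_r$. Take nonzero vectors $v_j$ above $y_j$, and a non-trivial relation $\sum_ja_j=0$ with $a_j\in A_{y_j}$. Then $(\sum_jv_j,0)$ is a smooth point of rank $r$, and it equals $\sum_j(v_j,\tau a_j)$ for every $\tau\in\C$.
\end{proof}

\subsection{Secant varieties of lines with cyclic Picard group}

We finally drop the hypothesis on the canonical class.

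\begin{teo}\label{thm:pic}
Let $X$ be smooth and generically $2$-identifiable, with $n\ge2$, $\Pic X=\Z H$ and $K_X=-\iota H$. Suppose that some smooth point of $\sigma_2(X)\setminus X$ has a decomposition scheme which is not a single reduced point. Then $q:=2\iota-n+1$ is positive, and there is a prime divisor in $\Hilb^2(X)$ whose general member lies on a $q$-dimensional quadric contained in $X$.
\end{teo}
\begin{proof}
Let $U$ be the smooth locus of $\hs_2\setminus\hs_1$, and let $Y=\alpha^{-1}(U)\subset\cA^\circ$. By assumption $\alpha:Y\to U$ is not an isomorphism. We write $\equiv$ for equality of degrees on the curves which it contracts.

Since $\Pic X=\Z H$, the Picard group of the blow-up of $X\times X$ along the diagonal is freely generated by the two pull-backs of $H$ and the exceptional divisor. Taking invariants, we see that every divisor on $\Hilb^2(X)$ is numerically an integer combination of $H_{(2)}$ and $\delta$. Now $Y$ is open in a vector bundle over $\Hilb^2(X)$. So, by Proposition \ref{prop:canonical}, every divisor on $Y$ is $\equiv$ to an integer multiple of $\delta$, and
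\[ K_Y\equiv-q\,\delta\ ,\qquad \det H^{[2]}\equiv\delta\ . \]
The bundle $\det H^{[2]}$ is the pull-back of the Pl\"ucker bundle under $Z\mapsto\langle Z\rangle$, so it is nef. Some multiple of $\delta$ is $\alpha$-ample, hence $\delta$ is positive on all contracted curves.

By Lemma \ref{lem:neg}, we have $q>0$, and some exceptional prime divisor $D$ satisfies $D\equiv-b\,\delta$ for an integer $b\ge1$. Then $D$ contains every contracted curve, so it is the whole exceptional locus. By \cite[Theorem 1.1]{ESB}, a proper birational morphism of smooth varieties, whose exceptional locus is an irreducible divisor with smooth image, is the blow-up of that image. We apply this after removing $\Sing(\alpha(D))$ from $U$. For general $z\in\alpha(D)$ we find $\Dec(z)\simeq\PP^f$ for some $f\geq1$, and a line $C$ in it has $D\cdot C=-1$ and $K_Y\cdot C=-f$. Hence $\delta\cdot C=1$ and $f=q$.

The morphism $\Dec(z)\to\PP(V/\C z)$, $Z\mapsto\langle Z\rangle/\C z$, is thus given by $\cO(1)$, and is a linear embedding. So the lines spanned by the members of $\Dec(z)$ are exactly the lines through $[z]$ in a linear space $\Pi\simeq\PP^{q+1}$. Such a line meets $X$ in a finite scheme $W$ of some length $\ell\ge2$. The scheme $\Hilb^2(W)$ has length $\binom\ell2$ and is a fibre of the above embedding, so $\ell=2$. Projection from $[z]$ therefore makes $X\cap\Pi$ a flat double cover of $\PP^q$. Hence $X\cap\Pi$ is a quadric hypersurface of $\Pi$, and it contains every member of $\Dec(z)$.

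At a point of $Y$ above a reduced scheme $\{x_1,x_2\}$, the image of $d\alpha$ is $T_{x_1}\hX+T_{x_2}\hX$, which does not depend on $z$. So $D$ does not dominate $\Hilb^2(X)$, and the closure of its image is the required divisor.
\end{proof}

The converse implication in Theorem \ref{thm:all} did not use nefness. Together with Theorem \ref{thm:pic}, it gives the second theorem of the Introduction.

\begin{obs}
Let $X=\Gr(k,N)$ with $3\le k\le N/2$. By the identifiability results of \cite{GS}, a length-two scheme on a positive-dimensional quadric in $X$ is a pair of points at Hamming distance at most $2$, or a tangent vector of rank at most $2$. These schemes have codimension $(k-2)(N-k-2)$ in $\Hilb^2(X)$. So the exceptional case of Theorem \ref{thm:pic} occurs only for $\Gr(3,6)$, where $q=4$ and the quadrics are the subvarieties $\Gr(2,4)$. For $N\ge7$ we recover the singularity of the distance-$2$ orbit, proved in \cite{GS} by a computation of tangent spaces.
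\end{obs}

\end{document}
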